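\documentclass{article}
\usepackage{amsmath}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\tq}{\tilde q}
\begin{document}

\begin{center}
{\Large\bf A direct proof of the connection formulas for the
$\lambda$ generalized Ising correlations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We write the $\lambda$ generalized diagonal Ising correlation as a theta
function times an $N\times N$ Hankel determinant and obtain McCoy's connection
formulas from it by Poisson summation. The proof uses neither Painlev\'e VI
nor the Toda equation.
\end{abstract}

\section{Introduction}

Let $N\ge0$ be an integer, $0<k<1$ and $t=k^2$. Below the critical temperature
the $\lambda$ generalized diagonal correlation of the Ising model is
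\cite{lm,mccoy}
\begin{gather}
C^-(N,t;\lambda)=(1-t)^{1/4}\exp\sum_{n=1}^\infty\lambda^{2n}F_N^{(2n)},
\label{def}\\
F_N^{(2n)}=\frac{(-1)^{n+1}}{n(2\pi)^{2n}}\oint
\prod_{j=1}^{2n}\frac{z_j^N\,dz_j}{1-z_jz_{j+1}}
\prod_{j=1}^n\frac{W(z_{2j})}{W(z_{2j-1})}.
\label{F}
\end{gather}
Here $W(z)=(1-kz)^{1/2}(1-k/z)^{1/2}$, $z_{2n+1}=z_1$, and each $z_j$ runs
counterclockwise around a circle of radius between $k$ and $1$. The series
converges for small $\lambda$. Its exponential is a Fredholm determinant,
which defines $C^-$ as an entire function of $\lambda^2$. At $\lambda=1$ it is
the spin correlation $\langle\sigma_{0,0}\sigma_{N,N}\rangle$.

The connection problem asks for the behavior of $C^-$ as $x=1-t\to0^+$. We
prove the following answer, which is due to McCoy \cite{mccoy}. Write
\begin{equation}
\lambda=\cos(\pi\sigma/2),\qquad 0\le\re\sigma\le1,
\label{sigma}
\end{equation}
which covers every complex value of $\lambda^2$. Then for $\sigma\ne0$
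\begin{multline}
C^-(N,t;\lambda)=K(N;\sigma)\,x^{\sigma^2/4}\Big[1-\frac{1-\sigma^2}{8}x
+\frac{\hat s(N;\sigma)}{16\sigma}(2N+\sigma)x^{1-\sigma}\\
-\frac{\hat s(N;\sigma)^{-1}}{16\sigma}(2N-\sigma)x^{1+\sigma}
+O(x^{2-\re\sigma})\Big],
\label{main}
\end{multline}
where
\begin{align}
\hat s(N;\sigma)&=16^\sigma\prod_{n=1}^N\frac{1-\sigma/2n}{1+\sigma/2n},
\label{s}\\
K(N;\sigma)&=2^{-\sigma^2}\Big(\frac{\sigma}{\sin(\pi\sigma/2)}\Big)^N
\prod_{m=1}^{N-1}\Big(\frac{1-\sigma^2/4m^2}{1-1/4m^2}\Big)^{N-m}.
\label{K}
\end{align}
In the Ising case $\sigma=0$ the expansion becomes
\begin{equation}
C^-(N,t;1)=K(N;0)\Big[1-\frac N4x\Big(\ln\frac{x}{16}+\sum_{n=1}^N\frac1n\Big)
+O(x^2\ln x)\Big].
\label{ising}
\end{equation}

These results come from one exact formula. Let $\KK$ and $\KK'$ be the complete
elliptic integrals of the first kind for the modulus $k$ and its complement,
and put
\[
h=\KK'/\KK,\qquad q=e^{-\pi h},\qquad p_n=(n+\tfrac12)h,\qquad
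\theta_3(u;q)=\sum_{n=-\infty}^\infty q^{n^2}e^{2inu}.
\]
We shall show that
\begin{equation}
C^-(N,t;\lambda)=\frac{\theta_3(\pi\sigma/2;q)}{\theta_3(0;q)}\,
\frac{\Delta_N(\lambda)}{\Delta_N(0)},
\label{exact}
\end{equation}
where $\Delta_0=1$ and
\begin{equation}
\Delta_N(\lambda)=\det_{0\le a,b<N}\left[\,\sum_{n=0}^\infty
\frac{p_n^{2a+2b+1}\sinh\pi p_n}{\sinh^2\pi p_n+\lambda^2}\right].
\label{Delta}
\end{equation}
At a pole of $\Delta_N$ the theta function vanishes and (\ref{exact}) is read
as a limit. As $t\to1$ the spacing $h$ tends to zero and the sums in
(\ref{Delta}) become integrals. The determinant of these integrals gives $K$,
and the first corrections from Poisson's formula give $\hat s$.

Section 2 reviews earlier work and section 3 compares the formulas with known
cases. The whole proof is in section 4, which does not depend on either.

\section{History}

The parameter $\lambda$ first appeared in 1977 in the scaling limit, where
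McCoy, Tracy and Wu \cite{mtw} solved the connection problem for Painlev\'e
III. Tracy \cite{tracy} found the normalizing constant in 1991, and Bothner
\cite{bothner} later gave a short derivation of it. For generic solutions of
Painlev\'e VI the corresponding results are those of Jimbo \cite{jimbo} and of
Its, Lisovyy and Prokhorov \cite{its}. The Ising solutions are not generic.

The only proof of (\ref{main})--(\ref{K}) that we know is McCoy's
\cite{mccoy}. It is an induction on $N$ with three inputs. The form of
(\ref{main}) comes from a local analysis of the Painlev\'e VI equation of
Jimbo and Miwa \cite{jm}. The cases $N=0,1$ come from theta function
expressions \cite{boukraa,saga} that originate in conjectures of Orrick,
Nickel, Guttmann and Perk \cite{ongp}. The inductive step is the Toda equation
of Mangazeev and Guttmann \cite{mg}, which is derived from B\"acklund
transformations. That derivation takes from series computations the fact that
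(\ref{def}) solves Painlev\'e VI for every $\lambda$; see also \cite{wf}.

We need none of these inputs. We start from (\ref{def}), treat all $N$ at once,
and quote only textbook identities for $\sn$ and $\theta_3$. Formula
(\ref{exact}) also supplies, for $T<T_c$, the determinant representation at
arbitrary $\lambda$ asked for in \cite{mg}. We have not found it in the
literature.

The tools themselves are not new. Solving an Ising integral equation by an
elliptic substitution goes back to Yang \cite{yang}. The polynomials $P_a$ of
section 4.1 and their orthogonality are due to Stieltjes and Carlitz
\cite{carlitz}. The work closest to that section is by \v{S}tampach and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{ss}, who diagonalize related Hankel matrices
with the Stieltjes--Carlitz polynomials. The determinant of section 4.3 is a
Hankel determinant of Euler polynomials, which Dilcher and Jiu
\cite[Corollary 5.2]{dj} evaluated with continued fractions. We evaluate it by
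the standard method of locating its factors \cite{kratt}. That the corrections
to the leading term arise from the shifts $\sigma\to\sigma\pm2$ is familiar
from the expansions of Gamayun, Iorgov and Lisovyy \cite{gil}.

\section{Special Cases}

\subsection{$N=0$}

Here (\ref{exact}) is the expression
$C^-=\theta_3(\pi\sigma/2;q)/\theta_3(0;q)$ of \cite{boukraa,saga}.

\subsection{The algebraic case $\sigma=1/2$}

For $N=2$ the closed form of \cite{boukraa}, as quoted in \cite{mccoy}, is
\[
C^-=2^{-13/4}x^{1/16}(1+x^{1/2})^{5/4}(5-x^{1/2})
=5\cdot2^{-13/4}x^{1/16}\big[1+\tfrac{21}{20}x^{1/2}-\tfrac3{32}x+\cdots\big].
\]
This matches (\ref{main}), since $K(2;\frac12)=5\cdot2^{-13/4}$ and
$\hat s(2;\frac12)=28/15$.

\subsection{$\lambda=0$ and $\lambda=1$}

For $\lambda=0$ we have $K=1/2$ and $\hat s=16/(2N+1)$. The bracket in
(\ref{main}) is then $2+O(x)$, in agreement with $C^-=x^{1/4}$. For
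$\lambda=1$ and $N=1$ the correlation is $2E/\pi$, with $E$ the complete
elliptic integral of the second kind, and (\ref{ising}) is the usual expansion
$E=1-\frac x4(\ln\frac x{16}+1)+\cdots$.

\section{The Hankel determinant}

Throughout this section
\[
y=\frac\sigma2,\qquad \tq=e^{-\pi/h},\qquad
\omega_n=\frac{\pi p_n}{\KK'}=\frac{(n+\frac12)\pi}{\KK},\qquad
\mu_n=\frac1{\sinh\pi p_n}=\frac{2q^{n+1/2}}{1-q^{2n+1}}.
\]
We use the following classical identities
\cite[\S\S19.5, 20.5, 20.7, 22.2, 22.8, 22.11]{dlmf}:
\begin{gather}
\sn(v+w)+\sn(v-w)=\frac{2\sn v\cn w\dn w}{1-k^2\sn^2v\sn^2w},\qquad
k\sn v=\frac\pi\KK\sum_{n\ge0}\mu_n\sin\omega_nv,
\label{sn}\\
\theta_3(u;q)=\prod_{n\ge0}(1-q^{2n+2})(1+2q^{2n+1}\cos2u+q^{4n+2}),
\label{product}\\
\theta_3(\pi y;q)=h^{-1/2}\sum_{n=-\infty}^\infty\tq^{\,(n+y)^2},
\label{jacobi}\\
(1-t)^{1/4}=\frac{\theta_3(\pi/2;q)}{\theta_3(0;q)},\qquad
\tq=\frac x{16}\Big(1+\frac x2+O(x^2)\Big).
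\label{nome}
\end{gather}

\subsection{Proof of the exact formula}

Shrink the contours in (\ref{F}) onto the cut $[0,k]$, whose endpoint
singularities are integrable. On its upper and lower sides $W=\pm iV$, where
$V=[(1-kz)(k/z-1)]^{1/2}$. Thus $W\,dz$ becomes $-2iV\,dz$ and $dz/W$ becomes
$2i\,dz/V$. The substitution $z=k\sn^2v$, $0<v<\KK$, gives
\[
dz/V=2k\sn^2v\,dv,\qquad V\,dz=2k\cn^2v\dn^2v\,dv.
\]
Hence $F_N^{(2n)}=\frac{(-1)^{n+1}}{n}\Tr(L_NL_0^T)^n$, where $L_N$ is the
operator on $L^2(0,\KK)$ with kernel
\begin{equation}
L_N(v,w)=\frac{2k}\pi\,
\frac{(k\sn v\sn w)^{2N}\sn v\cn w\dn w}{1-k^2\sn^2v\sn^2w}
=\frac2{\pi k}\sum_{a\ge N}e_a(v)e_a'(w)
\label{L}
\end{equation}
and $e_a(v)=k^{a+1}(\sn v)^{2a+1}/\sqrt{2a+1}$. By (\ref{sn}),
\begin{equation}
L_0(v,w)=\sum_{n\ge0}\mu_ns_n(v)c_n(w),
\label{L0}
\end{equation}
where $s_n(v)=\sqrt{2/\KK}\sin\omega_nv$ and
$c_n(v)=\sqrt{2/\KK}\cos\omega_nv$ are two orthonormal bases of $L^2(0,\KK)$.
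So $L_0$ is trace class. Since $L_0-L_N$ has finite rank, so is $L_N$, and
\begin{equation}
C^-(N,t;\lambda)=(1-t)^{1/4}\det(1+\lambda^2L_NL_0^T).
\label{fred}
\end{equation}

We next expand $e_a$ in the same basis. Write $\partial=d/dv$. From
\[
\partial^2\sn^m=m(m+1)k^2\sn^{m+2}-m^2(1+k^2)\sn^m+m(m-1)\sn^{m-2}
\]
we see that $\partial^{2a}\sn$ is an odd polynomial in $\sn$ with top term
$(2a)!\,k^{2a}\sn^{2a+1}$. Therefore $e_a=P_a(-\partial^2)\,k\sn$ for a
polynomial $P_a$ of degree $a$, and the top term of $P_a(-\partial^2)$ is
$\partial^{2a}/(k^a(2a)!\sqrt{2a+1})$. Then (\ref{sn}) gives
\begin{equation}
e_b(v)=\frac\pi\KK\sum_{n\ge0}\mu_nP_b(\omega_n^2)\sin\omega_nv.
\label{e}
\end{equation}
Apply $\partial P_a(-\partial^2)$ with $a\le b$ and set $v=0$. Because
$e_b(v)$ begins with $k^{b+1}v^{2b+1}/\sqrt{2b+1}$, the left side becomes
$k\delta_{ab}$. Thus
\begin{equation}
\sum_{n\ge0}\rho_nP_a(\omega_n^2)P_b(\omega_n^2)=\delta_{ab},\qquad
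\rho_n=\frac{\pi\omega_n\mu_n}{k\KK}.
\label{orth}
\end{equation}

By (\ref{L}), (\ref{L0}) and (\ref{e}), the matrix of $1+\lambda^2L_NL_0^T$ in
the basis $s_n$ is
\[
(1+\lambda^2\mu_n^2)\delta_{mn}
-\lambda^2\sum_{a<N}\mu_mP_a(\omega_m^2)\cdot\rho_n\mu_nP_a(\omega_n^2).
\]
This is a diagonal matrix $D$ minus a matrix $AB^T$ in which $A$ and $B$ have
$N$ columns. Its determinant is $\det D\,\det(1-B^TD^{-1}A)$, which by
(\ref{orth}) equals
\[
\prod_{n\ge0}(1+\lambda^2\mu_n^2)\;\det_{0\le a,b<N}\left[\,\sum_{n\ge0}
\frac{\rho_nP_a(\omega_n^2)P_b(\omega_n^2)}{1+\lambda^2\mu_n^2}\right].
\]
The product is $\theta_3(\pi y;q)/\theta_3(\pi/2;q)$ by (\ref{product}). Row
and column operations turn the last determinant into $\Delta_N(\lambda)$ times
a factor independent of $\lambda$, and at $\lambda=0$ it equals $1$ by
(\ref{orth}). With (\ref{nome}) and (\ref{fred}) this proves (\ref{exact}).

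\subsection{Poisson summation}

Let $R(\alpha)$ be the $N\times N$ matrix with entries $\alpha^{2a+2b+1}$,
$0\le a,b<N$. It is odd in $\alpha$ and has rank at most one. Define
\[
S(y)=h\sum_{p\in h(\mathbf Z+1/2)}\frac{R(ip)}{\cosh\pi(p+iy)},\qquad
J(y)=\int_{-\infty}^\infty\frac{R(y+ip)}{\cosh\pi p}\,dp,
\]
and put $\xi_n=\tq^{\,2n+1-2y}$, $\eta_n=\tq^{\,2n+1+2y}$. We pair $p$ with
$-p$ in $S(y)$ and use
\[
\frac i{\cosh\pi(p+iy)}-\frac i{\cosh\pi(p-iy)}
=\frac{2\sin\pi y\,\sinh\pi p}{\sinh^2\pi p+\lambda^2}.
\]
This gives $\det S(y)=(2h\sin\pi y)^N\Delta_N(\lambda)$. We also apply
(\ref{jacobi}), and then (\ref{product}) with nome $\tq$, to the theta
functions. Formula (\ref{exact}) becomes
\begin{equation}
C^-(N,t;\lambda)=\frac{\tq^{\,y^2}}{\sin^N\pi y}\,
\frac{\det S(y)}{\det S(1/2)}
\prod_{n\ge0}\frac{(1+\xi_n)(1+\eta_n)}{(1+\tq^{\,2n+1})^2}.
\label{exact2}
\end{equation}

For $|\re y|<1/2$ Poisson's formula reads
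\[
S(y)=\sum_{m=-\infty}^\infty(-1)^m\int_{-\infty}^\infty
\frac{R(ip)\,e^{-2\pi imp/h}}{\cosh\pi(p+iy)}\,dp.
\]
The shift $p\to p-iy$ shows that the integral with $m=0$ is $J(y)$. The
function $R(ip)/\cosh\pi(p+iy)$ has simple poles at $ip=y+n+\frac12$,
$n\in\mathbf Z$, with residues $\frac i\pi(-1)^nR(y+n+\frac12)$. Closing the
contour downwards for $m>0$ and upwards for $m<0$, we find that the other
integrals are respectively
\[
2\sum_{n\ge0}(-1)^n\eta_n^mR(y+n+\tfrac12),\qquad
2\sum_{n\ge0}(-1)^n\xi_n^{|m|}R(y-n-\tfrac12).
\]
The sums over $m$ are geometric, so
\begin{equation}
S(y)=J(y)-2\sum_{n\ge0}(-1)^n\Big[\frac{\xi_n}{1+\xi_n}R(y-n-\tfrac12)
+\frac{\eta_n}{1+\eta_n}R(y+n+\tfrac12)\Big].
\label{poisson}
\end{equation}
By continuity this holds also for $|\re y|=1/2$, away from the poles.

\subsection{The determinant of $J$}

The entries of $J(y)$ are polynomials in $y$. Integrating
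$R(y+\frac12+ip)/\sinh\pi p$ around the strip $|\operatorname{Im}p|\le1/2$,
which contains only the pole $p=0$, gives
\begin{equation}
J(y)+J(y+1)=2R(y+\tfrac12).
\label{shift}
\end{equation}
Let $H(y)=\det J(y)$. Since $R$ is odd, $J(0)=0$. By (\ref{shift}), $J(m)$
then has rank at most $|m|$ for every integer $m$. So $H$ vanishes to order at
least $N-|m|$ at each integer $m$ with $|m|<N$. This accounts for $N^2$ zeros.

On the other hand, with $\alpha=y+ip$, we may replace $\alpha^{2a}$ and
$\alpha^{2b}$ in $J$ by $(\alpha^2-y^2)^a$ and $(\alpha^2-y^2)^b$. These row
and column operations do not change the determinant. The new entries
\[
\int_{-\infty}^\infty\frac{(y+ip)(2ipy-p^2)^{a+b}}{\cosh\pi p}\,dp
\]
have degree at most $a+b+1$ in $y$, so $H$ has degree at most $N^2$. Hence
\begin{equation}
H(y)=\text{const}\cdot\prod_{|m|<N}(y+m)^{N-|m|}
=\text{const}\cdot\prod_{n=0}^{N-1}\prod_{m=-n}^n(y+m).
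\label{H}
\end{equation}
The constant is not zero. Indeed, a shift of the contour by $i/2$ gives
\[
J(\tfrac12)_{ab}=(-1)^{a+b}\int_{-\infty}^\infty
p^{2a+2b}\frac{p}{\sinh\pi p}\,dp,
\]
the Gram matrix of the polynomials $(-p^2)^a$ for a positive weight.

We may therefore define the even function
\begin{equation}
\kappa(y)=\frac{H(y)}{H(1/2)\sin^N\pi y}
=\Big(\frac{2y}{\sin\pi y}\Big)^N
\prod_{m=1}^{N-1}\Big(\frac{m^2-y^2}{m^2-1/4}\Big)^{N-m}
=2^{\sigma^2}K(N;\sigma).
\label{kappa}
\end{equation}
The second form of (\ref{H}) telescopes to give
\begin{equation}
\frac{\kappa(y-1)}{\kappa(y)}=\prod_{n=0}^{N-1}\frac{n+1-y}{n+y}
=\frac{2N+\sigma}{\sigma}\,16^{-\sigma}\hat s(N;\sigma).
\label{ratio}
\end{equation}
Since $\kappa$ is even, $\kappa(y+1)/\kappa(y)$ is the same expression with
$\sigma\to-\sigma$, a change that replaces $\hat s$ by $1/\hat s$.

\subsection{The limit $t\to1$}

Let $y$ range over a compact subset of $|\re y|\le1/2$ that omits $0$. All the
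estimates below are uniform there. We have
$|\xi_n|,|\eta_n|\le\tq^{\,2n}$ and $\xi_0\eta_0=\tq^{\,2}$. So the factors
with $n\ge1$ in (\ref{exact2}) contribute $1+O(\tq^{\,2})$, and
(\ref{poisson}) reads
\[
S(y)=M-\frac{2\xi_0}{1+\xi_0}R_--\frac{2\eta_0}{1+\eta_0}R_+,\qquad
R_\pm=R(y\pm\tfrac12),\quad M=J(y)+O(\tq^{\,2}).
\]
At $y=1/2$ we have $R_-=0$ and $\eta_0=\tq^{\,2}$, so
$\det S(1/2)=H(1/2)+O(\tq^{\,2})$.

For general $y$, the matrices $R_\pm$ have rank at most one, so the
determinant is an affine function of each of their coefficients. Therefore
\begin{align*}
(1+\xi_0)(1+\eta_0)\det S(y)
&=\det M+\xi_0\det(M-2R_-)+\eta_0\det(M-2R_+)\\
&\qquad+\xi_0\eta_0\det(M-2R_--2R_+)\\
&=H(y)+(-1)^N\big[\xi_0H(y-1)+\eta_0H(y+1)\big]+O(\tq^{\,2}),
\end{align*}
because $J(y)-2R_\pm=-J(y\pm1)$ by (\ref{shift}). Substitution in
(\ref{exact2}) yields
\begin{equation}
(1+\tq)^2\,\tq^{\,-y^2}C^-(N,t;\lambda)
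=\kappa(y)+\kappa(y-1)\tq^{\,1-2y}+\kappa(y+1)\tq^{\,1+2y}+O(\tq^{\,2}).
\label{three}
\end{equation}
Finally, (\ref{nome}) gives
$\tq^{\,1\mp2y}=16^{\pm\sigma-1}x^{1\mp\sigma}(1+O(x))$ and
\[
\frac{\tq^{\,y^2}}{(1+\tq)^2}
=2^{-\sigma^2}x^{\sigma^2/4}\Big(1-\frac{1-\sigma^2}8x+O(x^2)\Big).
\]
With (\ref{kappa}) and (\ref{ratio}), equation (\ref{three}) is now
(\ref{main}), with the constants (\ref{s}) and (\ref{K}).

It remains to treat $\sigma=0$. By (\ref{ratio}), the three terms on the right
of (\ref{three}) add up to
\[
\kappa(y)\Big[1+\tq\,\frac{g(y)-g(-y)}y\Big],\qquad
g(y)=(N+y)\,\tq^{\,-2y}\prod_{n=1}^N\frac{n-y}{n+y}.
\]
This is analytic in $|y|\le1/4$, and so is the left side of (\ref{three}). By
the maximum principle the bound $O(\tq^{\,2})$ on the circle $|y|=1/4$ holds
also at $y=0$. There the bracket equals
$1+2\tq-4N\tq\,(\ln\tq+\sum_{n=1}^N1/n)$, and (\ref{nome}) turns
(\ref{three}) into (\ref{ising}). This completes the proof.

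We remark that for $0\le\re\sigma<1$, $\sigma\ne0$, equations (\ref{exact2})
and (\ref{poisson}) express $\tq^{\,-y^2}C^-$ as a power series in $\tq$,
$\xi_0$ and $\eta_0$ that converges near $t=1$. So (\ref{main}) may be
differentiated term by term. This gives the corresponding expansion of the
logarithmic derivative of $C^-$, which is the function that enters
Painlev\'e VI.

\end{document}
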